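# Two-orbit varieties in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cupit-Foutou and Smirnov classified the complete normal varieties on which a complex reductive group acts with two orbits, and thereby confirmed Luna's conjecture that these varieties are spherical. We prove the conjecture in every characteristic, without using a classification, and show that the rank is at most 2. We then determine the open orbits. Positive characteristic contributes new infinite families for the simple groups of rank 2, and a sporadic variety for $\mathsf G_2$ in characteristic 2.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$. A *two-orbit variety* is a complete normal $G$-variety with exactly two orbits. After the flag varieties these are the simplest complete $G$-varieties. Luna conjectured that they are *spherical*, i.e., that a Borel subgroup has an open orbit in them.

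In characteristic zero the problem was solved in stages. Akhiezer [Ak], Huckleberry–Snow [HS] and Brion [Br] treated the case where the closed orbit is a divisor, and Feldmüller [Fe] treated codimension 2. Cupit-Foutou [CF] and Smirnov [Sm] then classified all two-orbit varieties and obtained Luna's conjecture from the classification. In positive characteristic, Knop [Kn14] classified the spherical varieties of rank 1, which covers the case of a divisor. We know of no result beyond this.

Our first result, Theorem 2.1, is Luna's conjecture in arbitrary characteristic. Its proof uses no list of subgroups, so it also gives a new argument in characteristic zero. The second result, Theorem 2.2, classifies the open orbits. Knop found that in rank 1 every example in positive characteristic is isogenous to one from characteristic zero. In rank 2 this is no longer so.

The method is taken from [Kn14]. There, a statement about the whole valuation cone is deduced from pieces of rank 1 and from the angles between any two of them, with a localization to rank 2 excluding the bad angles. We apply this scheme to a variety which is not yet known to be spherical. The pieces are now fixed point components of subtori. Two of them span a component for a group of rank 2, and in it we find an affine orbit whose boundary is a connected union of Schubert varieties. This leaves very few angles, and sphericity follows by counting dimensions. For the classification we use, in addition, Knop's table and his decomposition of spherical roots into orthogonal roots.

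The division into two cases according to the rank of the stabilizer, and the passage to Levi subgroups of semisimple rank 2, go back to [CF]. Lie algebra computations have to be avoided here. Their place is taken by the geometry of weights, Kempf's instability theorem and Chevalley's formula.

**Notation.** We write $p$ for the characteristic exponent of $k$, so $p=1$ in characteristic zero. Varieties are irreducible. Subgroups and stabilizers are reduced. We fix a Borel subgroup $B=TU$, with root system $\Phi$, Weyl group $W$ and root subgroups $U_\beta$. Simple roots $\alpha_i$ and fundamental weights $\omega_i$ are numbered as in Bourbaki, and $V(\lambda)$ is the Weyl module.

The rational character space $E$ of $T$ carries a $W$-invariant scalar product, by which we identify it with the space of rational cocharacters. For $\chi\in E$, the parabolic subgroup $P(\chi)\supseteq T$ has the roots $\beta$ with $(\beta,\chi)\ge0$. A *plane* is a 2-dimensional subspace $F\subseteq E$. It is *irreducible* if $\Phi\cap F$ is irreducible of rank 2.

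The *rank* $r$ of a $G$-variety is the rank of the group of weights of its rational $B$-eigenfunctions. The *complexity* $c$ is the codimension of a general $B$-orbit. A general $U$-orbit has codimension $r+c$.

## 2. Classification of two-orbit varieties

**2.1. Theorem.** *Every two-orbit variety is spherical of rank 1 or 2.*

The proof occupies §§3–5.

To state the classification, let $Q\subseteq G$ be parabolic and let $N$ be a connected normal subgroup of $Q$ containing its radical. If $N\subseteq H\subseteq Q$, we call $(G,H)$ *induced* from $(G_0,H_0)=(Q/N,H/N)$. If $X_0$ is a two-orbit variety with open orbit $G_0/H_0$, then $G\times^QX_0$ is one with open orbit $G/H$.

**2.2. Theorem.** *For a connected subgroup $H\subset G$ the following are equivalent.*

a) *$G/H$ is the open orbit of a two-orbit variety.*

b) *$H$ is the identity component of the stabilizer of a point in the open orbit of a two-orbit variety.*

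c) *$(G,H)$ is induced from a pair which appears, up to conjugacy and central isogeny, in the rank 1 table [Kn14, §7] or in the table of §8.*

Clearly a) implies b). The rank 1 part of the theorem is due to Knop. Indeed, a spherical homogeneous space of rank 1 is either horospherical or induced from his table [Kn14, 2.2, 2.3]. In the first case its valuation cone is a line, so every normal completion has two closed orbits [Kn91]. In the second case it has a completion by one homogeneous divisor [Kn14, §3]. For rank 2 we prove b) ⇒ c) in §6 and c) ⇒ a) in §7.

**Remarks.** a) Entries 6, 7 and 9 of the table come from entries 4, 5 and 2 by special isogenies. Entry 3 with $q_1\ne q_2$ and entry 8 have no counterpart in characteristic zero. For $\mathsf A_2$, and for entry 8, no isogeny changes this, since the only isogenies available are composed of central ones, automorphisms and Frobenius maps.

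b) The theorem describes the open orbit up to a finite covering. Once the orbit is known to be spherical, its individual completions are given by Luna–Vust theory [Kn91]. We do not list them.

## 3. Localization at subtori

Until the end of §6, $X$ is a two-orbit variety with open orbit $O$ and closed orbit $Y$. By Sumihiro's theorem [Su] we may assume $X\subseteq\mathbf P(V)$ for a $G$-module $V$. The connected center of $G$ acts trivially, because otherwise its fixed point set would be disconnected and would contain two closed orbits. So we take $G$ semisimple.

For a $T$-fixed point $z$ let $\mu(z)\in E$ be the weight of the line $z$. The fixed points in $Y$ are conjugate under $W$, so

$$\text{all }\mu(z),\ z\in Y^T,\text{ have the same length.}\tag{3.1}$$

We use three standard facts.

**(F1)** If $S\subseteq G$ is a torus, the orbits of $C_G(S)$ in the $S$-fixed set of a $G$-orbit are open and closed in that set [Ri].

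**(F2)** The complement of a dense affine open subset of a projective variety $Z$ has pure codimension 1, and it is connected if $\dim Z\ge2$ [Ha, II.3.1, II.6.2]. This applies to the closure of any orbit of a connected solvable group.

**(F3)** If $\alpha,\alpha'$ is a base of the roots in an irreducible plane, then the commutator subgroup of $\langle U_\alpha,U_{\alpha'}\rangle$ contains $U_\delta$ for all other positive roots $\delta$ of that plane. By Chevalley's commutator formulas this holds for every $p$.

An irreducible closed $B$-stable subset of a complete orbit is a Schubert variety $\overline{Uz}$ with $z$ fixed by $T$. We call $z$ its *top point*. Its dimension is the number of positive roots $\beta$ with $(\beta,\mu(z))<0$. The weights of its other fixed points arise from $\mu(z)$ by adding positive roots.

Choose $o\in O$, with stabilizer $H$, such that $T_H=(T\cap H)^0$ is a maximal torus of $H$. Let $E_0\subseteq E$ be the annihilator of $T_H$. For a subspace $F\subseteq E$ put $\Phi_F=\Phi\cap F$ and $m(F)=\frac12|\Phi_F|$. Let $T_F$ and $S_F$ be the subtori with cocharacter spaces $F$ and $F^\perp$. Let $G_F$ be generated by $T_F$ and the $U_\beta$, $\beta\in\Phi_F$. Then $C_G(S_F)=G_FS_F$.

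If $F\supseteq E_0$, then $S_F$ fixes $o$, and we put

$$H_F=H\cap G_F,\qquad O_F=G_Fo,\qquad e(F)=\dim O_F-m(F).$$

By (F1), $O_F$ is closed in $O$, and its boundary in $X$ is a finite disjoint union of complete $G_F$-orbits in $Y$. These have dimension at most $m(F)$. So (F2) gives:

$$\text{if $O_F$ is affine, then }e(F)\le1.\tag{3.2}$$

The next lemma is a form of the local structure theorem (compare [KR, Thm. 4.1]). We include a proof.

**3.1. Lemma.** *Let $r$ and $c$ be the rank and the complexity of $O$. There is $F\supseteq E_0$ with $\dim F=r$ and $e(F)=r+c$.*

*Proof.* Let $F'$ be spanned by the weights of the $B$-eigenfunctions on $O$. Put $S=S_{F'}$ and $M=C_G(S)$. Choose a dense $B$-stable open set $O^\circ\subseteq O$ with a geometric quotient $O^\circ/U$. This quotient has dimension $r+c$, and $S$ acts trivially on it. Hence $S$ stabilizes every $U$-orbit in $O^\circ$, and its fixed points there form a single orbit of $U\cap M$. So some component $O'$ of $O^S$ dominates $O^\circ/U$, and the fibers are $(U\cap M)$-orbits. By (F1), $O'$ is an $M$-orbit.

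The weights of the $(B\cap M)$-eigenfunctions on $O'$ span a space containing $F'$, and all roots of $M$ lie in $F'$. Every eigenfunction is a quotient of two eigenvectors in the homogeneous coordinate ring of $\overline{O'}$. A suitable product $s$ of such eigenvectors therefore has an $M$-regular weight.

Let $x\in O'$ with $s(x)\neq0$. The image of $x$ in $\mathbf P(\langle Ms\rangle^*)$ has the lowest weight line in its $T$-orbit closure. The stabilizer of that line in $U\cap M$ is finite, so by semicontinuity the same holds for $x$. Thus $\dim O'=r+c+m(F')$.

Finally, choose $g\in G$ with $go\in O'$ and $g^{-1}Sg\subseteq T_H$, and let $F$ be the annihilator of $g^{-1}Sg$. ∎

**3.2. Lemma.** *The space $E_0$ has dimension at most 1 and contains no root.*

*Proof.* Let $d=\dim E_0>0$. The group $H_{E_0}$ contains no nontrivial torus. So its identity component lies in the unipotent radical $U'$ of a Borel subgroup $B'$ of $G_{E_0}$. After conjugating $T$ within $C_G(T_H)$ we may assume that $T$ normalizes $B'$.

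The orbit $B'o$ is closed in $O$, and its $U'$-orbits have codimension $d$. By (F2) its boundary contains a Schubert variety of codimension 1, hence a $U'$-orbit of codimension 1. Orbit dimensions cannot increase under specialization, so $d=1$.

Suppose that a root $\gamma$ spans $E_0$. If $H_{E_0}$ is finite, then $O_{E_0}$ is affine and $e(E_0)=2$, contradicting (3.2). Otherwise $U'$ fixes $o$. Then the two ends of the curve $To$ are $B'$-fixed points of $Y$. Their weights are distinct, differ by a multiple of $\gamma$, and lie in the same closed half space bounded by $\gamma^\perp$. This contradicts (3.1). ∎

There are thus two cases, $E_0=0$ and $\dim E_0=1$. In each we define a vector $\chi\in E$, and $\chi_F$ will denote its orthogonal projection to $F$.

## 4. The angles between real roots

In this section $T\subseteq H$. Put $\chi=\mu(o)$ and $\Psi=\{\beta\in\Phi\mid U_\beta\subseteq H\}$. The group $H^0$ is generated by $T$ and these root subgroups, and $\dim H=\dim T+|\Psi|$.

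Call a root $\beta$ *real* if neither $\beta$ nor $-\beta$ lies in $\Psi$. Let $R$ be the set of real roots and let $\Phi_0=\Psi\cap-\Psi$. The reflections in the roots of $\Phi_0$ preserve $R$. If $\rho(F)$ and $\kappa(F)$ count the pairs $\pm\beta$ in $R\cap F$ and in $\Phi_0\cap F$, then

$$e(F)=\rho(F)-\kappa(F).\tag{4.1}$$

**4.1. Lemma.** a) *A root $\beta\notin R$ lies in $\Psi$ if and only if $(\chi,\beta)\ge0$.*

b) *For $\beta\in R$ the curve $U_\beta o$ has an end point $y_\beta\in Y$. The weight $\chi$ is an interior point of the segment from $\mu(y_\beta)$ to $s_\beta\mu(y_\beta)$, and $\mu(y_\beta)-\chi$ is a positive multiple of $\beta$.*

*Proof.* If $U_\beta$ fixes $o$, then $o$ is a highest weight line for $\langle U_\beta,U_{-\beta}\rangle$. So $(\chi,\beta)\ge0$, with equality exactly when $U_{-\beta}$ fixes $o$ too. This gives a).

If $\beta$ is real, then $O_{\mathbb Q\beta}$ is affine, so the unipotent orbit $U_\beta o$ is closed in $O$. Its end point lies in $Y$ and has weight in $\chi+\mathbb Q_{>0}\beta$. The same holds for $-\beta$, and (3.1) shows $\mu(y_{-\beta})=s_\beta\mu(y_\beta)$. ∎

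**4.2. Proposition.** *Let $F$ be a plane spanned by two real roots.*

a) *$F$ is irreducible.*

b) *Either $\rho(F)=2$, or $\Phi_F$ is of type $\mathsf G_2$ and $\rho(F)=\kappa(F)=3$.*

c) *If $\Phi_F$ is not of type $\mathsf G_2$ and the two real roots have the same length, then $\kappa(F)\ge1$.*

*Proof.* Write $m,\rho,\kappa$ for $m(F),\rho(F),\kappa(F)$. Suppose first that $\chi_F=0$. By Lemma 4.1 every root in $F$ lies in $R$ or in $\Phi_0$. So $H_F^0$ is reductive, $O_F$ is affine, and $\kappa=m-\rho$. Now (3.2) reads $2\rho\le m+1$. Since $\rho\ge2$ and $m\in\{2,3,4,6\}$, all three assertions follow.

Let $\chi_F\neq0$, and choose a Borel subgroup $B_F\supseteq T_F$ of $G_F$ for which $\chi_F$ is dominant. By Lemma 4.1, $\Psi\cap F$ consists of the non-real positive roots and at most one negative simple root. Hence $H_F^0B_F$ is $B_F$ or a minimal parabolic subgroup, and $B_Fo$ is closed in $O$. The product of the $U_\beta$, with $\beta$ real and positive, maps bijectively onto $B_Fo$.

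Let $Z$ be the closure of $B_Fo$. By (F2) its boundary $\partial Z$ lies in a single complete $G_F$-orbit and is a union of Schubert varieties of dimension $\rho-1$. From now on we project all weights to $F$. Let $\lambda$ be the dominant weight of this orbit. The weights of all fixed points of $Z$ lie in $\chi_F+C$, where $C$ is the cone spanned by the positive roots of $\Phi_F$.

Let $\nu$ be the weight of the top point of a component of $\partial Z$. Exactly $\rho-1\ge1$ walls strictly separate $\nu$ from the dominant chamber. If $m=2$, then $\chi_F+C$ consists of dominant weights, which is impossible. This proves a).

Now $\chi_F$, and hence $\nu$, lies in the interior of $C$. On either side, $C$ extends beyond the dominant chamber by $30^\circ$, $45^\circ$ or $60^\circ$, for $m=3,4,6$. The chambers have angles $60^\circ$, $45^\circ$ and $30^\circ$. Therefore $\rho=2$, unless $m=6$, $\rho=3$ and $\lambda$ is regular.

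We exclude the latter case by counting curves, as in the Carrell–Peterson lemma [Ca]. Every fixed point $z\in Z$ lies on at least three $T$-stable curves of $Z$. Indeed, for each such curve take a linear $T$-eigenform which vanishes at $z$ but not at the other end. Fewer than three forms would cut out a $T$-stable subset of positive dimension at $z$. That subset would contain one of the curves, which is absurd.

Only three $T$-stable curves meet $B_Fo$, and their ends are the $y_\beta$. A Schubert surface has four fixed points, each lying on two of its $T$-stable curves. So $\partial Z$ is not irreducible and consists of both Schubert surfaces. The points of weight $\lambda$, $s_2s_1\lambda$ and $s_1s_2\lambda$ lie on only two curves of $\partial Z$. Hence they are the three points $y_\beta$.

Write $\lambda=a\omega_1+b\omega_2$. In the basis $\alpha_1,\alpha_2$, with $\alpha_1$ short,

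$$\lambda=(2a+3b,\,a+2b),\qquad s_2s_1\lambda=(a+3b,\,b),\qquad s_1s_2\lambda=(a,\,a+b).$$

Also $\chi_F=(u,v)$ with $0<\frac32v\le u\le2v$. The three differences with $\chi_F$ are positive multiples of positive roots. In particular $u\le a$ and $v\le b$.

Every positive root $(x_1,x_2)\ne\alpha_1$ satisfies $x_1\le3x_2$. For $s_2s_1\lambda-\chi_F$ this would give $a+3v\le u$, so that vector is a multiple of $\alpha_1$, and $v=b$. Every positive root other than $\alpha_2$ satisfies $x_2\le x_1$. For $s_1s_2\lambda-\chi_F$ this would give $u\le0$, so $u=a$. Thus $\frac32b\le a\le2b$, and the coordinates of $\lambda-\chi_F=(a+3b,a+b)$ have a ratio between $\frac53$ and $\frac95$. No root has such a ratio. This proves b).

For c) we use that $\chi_F$ is an interior point of two chords with ends in the Weyl group orbit of $\lambda$ (Lemma 4.1).

In type $\mathsf A_2$, let the real roots be $\pm(\varepsilon_1-\varepsilon_2)$ and $\pm(\varepsilon_1-\varepsilon_3)$. The first chord shows that the coordinate $\chi_3$ is a coordinate of $\lambda$, and that $\chi_2$ lies strictly between the other two. The second shows that $\chi_2$ is a coordinate of $\lambda$. So $\chi_2=\chi_3$.

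In type $\mathsf B_2$, take the two orthogonal real roots as coordinate axes. The first chord shows that $|\chi_2|$ is the absolute value of one coordinate of $\lambda$, and that $|\chi_1|$ is smaller than that of the other. The second shows that $|\chi_1|$ is one of these two absolute values. So $|\chi_1|=|\chi_2|$.

In both cases a non-real root is orthogonal to $\chi$, and it lies in $\Phi_0$. ∎

**4.3. Corollary.** *All real roots belong to one simple factor of $G$, and $e(F)\le2$ for every subspace $F$. If the factor is not of type $\mathsf G_2$, then moreover:*

a) *If real roots of both lengths exist, any two non-proportional real roots of the same length span a plane of type $\mathsf A_2$.*

b) *$e(F)$ is at most the number of lengths of real roots.*

*Proof.* The first claim follows from 4.2 a). If the factor is of type $\mathsf G_2$, with span $F_1$, then $e(F)\le e(F\cap F_1)\le2$ by 4.2 b). Assume it is not.

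a) Otherwise there are orthogonal real roots $\beta_1,\beta_2$ of equal length and a real root $\gamma$ of the other length. By 4.2 a), $\gamma$ makes an angle of $45^\circ$ or $135^\circ$ with both. So it lies in their plane, contradicting 4.2 b).

b) Let $\pm\beta_1,\dots,\pm\beta_j$ be the real roots in $F$ of one length. The planes $\langle\beta_1,\beta_i\rangle$, $i\ge2$, are distinct by 4.2 b). By 4.2 c) they supply $j-1$ distinct pairs in $\Phi_0\cap F$. If two lengths occur, these pairs have the length of $\beta_1$ by a), so none is counted twice. Now apply (4.1). ∎

## 5. Stabilizers without a maximal torus of $G$

In this section $\dim E_0=1$. By Lemma 3.2, $C_G(T_H)=T$. The curve $To$ has two ends $y,y'\in Y$. By (3.1) we can write

$$\mu(y)=\chi+\eta,\qquad\mu(y')=\chi-\eta,\qquad(\chi,\eta)=0.$$

Here $\eta$ spans $E_0$ and is not proportional to a root. The weights of a vector $\hat o$ spanning $o$ lie on the segment between $\chi-\eta$ and $\chi+\eta$, and both ends occur.

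**5.1. Lemma.** *Let $F\ni\eta$. If $\chi_F=0$, then $O_F$ is affine. If $\chi_F\ne0$, then $H_F\subseteq P(\chi_F)$.*

*Proof.* Suppose $\hat o$ is unstable for $G_F$. By Kempf's theorem [Ke] there is a parabolic subgroup $Q\supseteq H_F$ of $G_F$ such that each maximal torus of $Q$ contains an optimal cocharacter, and this cocharacter defines $Q$. The only maximal torus of $G_F$ containing $(T_H\cap G_F)^0$ is $T_F$, so $T_F\subseteq Q$. An optimal cocharacter in $T_F$ is a positive multiple of the point nearest to $0$ in the convex hull of the $T_F$-weights of $\hat o$. That point is $\chi_F$. So $\chi_F\ne0$ and $Q=G_F\cap P(\chi_F)$. Conversely, $\hat o$ is unstable when $\chi_F\neq0$.

If $\hat o$ is not unstable, some homogeneous $G_F$-invariant $f$ of positive degree has $f(\hat o)\ne0$. Every boundary orbit of $O_F$ contains a $T$-fixed point. By (3.1) the projection of its weight to $F$ has squared length $|\chi_F|^2+|\eta|^2>0$. So $f$ vanishes on the boundary, and $O_F$ is affine. ∎

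**5.2. Proposition.** *Let $F$ be a plane containing $\eta$. If $\chi_F=0$, then $e(F)\le1$. If $\chi_F\neq0$, declare the roots $\beta\in\Phi_F$ with $(\beta,\chi)>0$ positive. Then one of the following holds.*

a) *$e(F)=1$, and $\mu(y)$, $\mu(y')$ are dominant for $\Phi_F$.*

b) *$e(F)=2$ and $F$ is irreducible. The projections of $\mu(y)$, $\mu(y')$ to $F$ are $s_\beta\lambda$, $s_{\beta'}\lambda$, where $\beta,\beta'$ are the two simple roots and $\lambda$ is regular dominant.*

*Proof.* The first claim follows from Lemma 5.1 and (3.2). Let $\chi_F\ne0$. No root is proportional to $\eta$, so $B_F=G_F\cap P(\chi_F)$ is a Borel subgroup. It contains $H_F$. Hence $B_Fo$ is closed in $O$ and has dimension $e(F)$. Let $Z$ be its closure and put $\ell=e(F)-1$. If $\ell=0$, then $B_F$ fixes $y$ and $y'$, which gives a).

Let $\ell\ge1$. By (F2), $\partial Z$ lies in a single complete $G_F$-orbit $Y_F$. So an element of the Weyl group of $\Phi_F$ maps $\chi_F+\eta$ to $\chi_F-\eta$. It is neither $\pm1$ nor a reflection, so $F$ is irreducible.

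Take linear $T$-eigenforms $f,f'$ with $f(y)\ne0$ and $f'(y')\ne0$. The weights of $\hat o$ all have product $|\chi_F|^2$ with $\chi_F$. For unipotent $u\in B_F$, the weights of $u\hat o-\hat o$ have a larger product. So $f$ and $f'$ have no zero on $B_Fo$.

The form $f$ vanishes at $y'$, hence on a component $D'$ of $\partial Z$ through $y'$. Since $(\mu(y'),\chi_F)$ is minimal among the fixed points of $Z$, the top point of $D'$ is $y'$. Likewise $f'$ vanishes on a component $D$ with top point $y$.

Thus $Y_F$ has two different Schubert varieties of dimension $\ell$. As $G_F$ has rank 2, the dominant weight $\lambda=a_1\omega_1+a_2\omega_2$ of $Y_F$ is regular, and $\partial Z=D\cup D'$. The divisors of $f'$ and $f$ on $Z$ are therefore positive multiples of $D$ and $D'$. Intersection of Cartier divisors is commutative [Fu, Thm. 2.4]. Hence

$$\operatorname{div}(f|_D)\text{ and }\operatorname{div}(f'|_{D'})\text{ are proportional cycles.}\tag{5.1}$$

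The orbit map $G_F/B_F\to Y_F$ is finite and bijective, so (5.1) persists after pulling back $f$ and $f'$. There we apply Chevalley's formula [Ch]: on the Schubert variety $X_w$, the divisor of the extremal weight form is $\sum\langle\lambda,\gamma^\vee\rangle X_{ws_\gamma}$, summed over the positive roots $\gamma$ for which $X_{ws_\gamma}$ is a divisor in $X_w$.

Suppose $\ell\ge2$. Let $w_1,w_2$ be the two elements of length $\ell$, where $w_i$ ends in $s_i$. Both $X_{w_1}$ and $X_{w_2}$ have the Schubert divisors belonging to $w_1s_1$ and $w_2s_2$. On $X_{w_1}$ their multiplicities are $a_1$ and a number $\ge a_1+a_2$, because the second divisor corresponds to a non-simple root $\gamma$. On $X_{w_2}$ they are a number $\ge a_1+a_2$ and $a_2$. These pairs are not proportional. So $\ell=1$, which gives b). ∎

**5.3. Corollary.** *At most one irreducible plane contains $\eta$, and $e(F)\le2$ for every subspace $F\ni\eta$.*

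*Proof.* Two irreducible planes through $\eta$ would span a root system of type $\mathsf A_3=\mathsf D_3$, $\mathsf B_3$ or $\mathsf C_3$. In the usual coordinates the irreducible planes are $x_1\pm x_2\pm x_3=0$ and, for $\mathsf B_3$ and $\mathsf C_3$, also $x_i=0$. Any two of them meet in a line spanned by a root. But $\eta$ is not proportional to a root.

Now decompose the tangent space of $G/H$ under $T_H$. The zero weight space has dimension 1, and each nonzero weight belongs to exactly one plane through $\eta$. Each root also lies in exactly one such plane. Hence

$$e(F)-1=\sum_{F'}\bigl(e(F')-1\bigr),$$

where $F'$ runs through the planes in $F$ which contain $\eta$. By Proposition 5.2 the sum is at most 1. ∎

*Proof of Theorem 2.1.* Corollaries 4.3 and 5.3 give $e(F)\le2$ for all $F\supseteq E_0$. If $\dim F\le1$, then $e(F)\le\dim F$, by (4.1) or because $O_{E_0}=To$. So Lemma 3.1 yields $r+c\le\min(2,r)$, that is, $c=0$ and $r\le2$. Finally $r\ne0$, since a spherical orbit of rank 0 is complete. ∎

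## 6. Proof of the classification

Assume that $X$ has rank 2. By Lemma 3.1 there is a plane $F_1\supseteq E_0$ with $e(F_1)=2$. The three lemmas below prove b) ⇒ c) of Theorem 2.2.

**6.1. Lemma.** *Let $T\subseteq H$, and let the real roots belong to a factor of type $\mathsf G_2$. Then $H^0$ is induced from entry 1, 2, 8 or 9.*

*Proof.* The plane $F_1$ is the span of that factor. By Lemma 4.1, $H^0$ is the product of $H_{F_1}^0$ and a parabolic subgroup of the other factors. By Proposition 4.2, $\rho(F_1)=2$ and $\kappa(F_1)=0$. Choose positive roots with $\chi_{F_1}$ dominant. Then $\Psi\cap F_1$ consists of the four non-real positive roots. By (F3) at least one simple root is real. We go through the possible pairs of positive real roots.

- The pair $\{\alpha_1,\alpha_2\}$ gives entry 1. The pairs $\{\alpha_1,3\alpha_1+\alpha_2\}$ and $\{\alpha_2,\alpha_1+\alpha_2\}$ give its conjugates under $s_1$ and $s_2$.
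- The pair $\{\alpha_1,\alpha_1+\alpha_2\}$ gives entry 2, and $\{\alpha_1,2\alpha_1+\alpha_2\}$ gives its conjugate under $s_1$.
- The pair $\{\alpha_1,3\alpha_1+2\alpha_2\}$ is impossible, by (F3) applied within the long roots, or directly because $U_{\alpha_2}$ and $U_{3\alpha_1+\alpha_2}$ have commutator $U_{3\alpha_1+2\alpha_2}$.
- The pair $\{\alpha_2,2\alpha_1+\alpha_2\}$ forces $p=2$, since the commutator of $U_{\alpha_1}$ and $U_{\alpha_1+\alpha_2}$ has coefficient $\pm2$ at $2\alpha_1+\alpha_2$. This is entry 8.
- The pair $\{\alpha_2,3\alpha_1+\alpha_2\}$ forces $p=3$, since the commutator of $U_{\alpha_1}$ and $U_{2\alpha_1+\alpha_2}$ has coefficient $\pm3$. This is entry 9. The pair $\{\alpha_2,3\alpha_1+2\alpha_2\}$ gives its conjugate under $s_2$. ∎

**6.2. Lemma.** *Let $T\subseteq H$, and let the real roots belong to a factor of another type. Then $H^0$ is induced from entry 1.*

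*Proof.* By Corollary 4.3 there are real roots of both lengths. Let $W_R$ be generated by the reflections in real roots. Let $\Phi_R=W_RR$, and let $F$ be the span of $R$. By 4.3 a), a plane containing two non-proportional real roots has all its roots in $\Phi_R$.

*Step 1: $\Psi\setminus\Phi_R$ is $W_R$-stable.* Let $\delta\in\Psi\setminus\Phi_R$ and $\beta\in R$, and suppose $s_\beta\delta\notin\Psi$. The only real roots in $\langle\beta,\delta\rangle$ are $\pm\beta$. So $\delta'=-s_\beta\delta\in\Psi$, and we may assume that $\delta+\delta'$ is a positive multiple of $\beta$.

In type $\mathsf A_2$, the roots $\delta,\delta'$ form a base. In type $\mathsf B_2$, one of the two roots orthogonal to $\beta$ lies in $\Psi$, and it forms a base with $\delta$ or with $\delta'$. In each case $\beta$ is positive for this base. So $\beta\in\Psi$ by (F3), a contradiction.

*Step 2: $H^0$ is induced from $H_F^0$, and $\Phi_F=\Phi_R$.* The vector $\chi'=\chi-\chi_F$ is the average of $W_R\chi$. Let $\delta\in\Psi\setminus\Phi_R$. By Step 1 and Lemma 4.1 we have $(\chi',\delta)\ge0$, with equality only if $\delta\in\Phi_0$. If $\delta\in\Phi_0$, then $\delta\perp F$. Otherwise some $\beta$ and $s_\delta\beta$ would be non-proportional real roots spanning a plane through $\delta$.

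Thus $\Phi_F=\Phi_R$, and $H^0$ lies in $P(\chi')$. It contains the radical of $P(\chi')$ and all simple factors of the Levi subgroup other than $G_F$.

*Step 3: the group $H_F^0$.* Let $\pm\beta_1,\dots,\pm\beta_i$ be the long real roots and $\pm\gamma_1,\dots,\pm\gamma_j$ the short ones. Choose signs so that every $\beta_s$ makes an angle of $45^\circ$ with $\gamma_1$, and every $\gamma_t$ with $\beta_1$. By 4.3 a), any two $\beta$'s, and any two $\gamma$'s, then make an angle of $60^\circ$. It follows that all angles between a $\beta_s$ and a $\gamma_t$ are $45^\circ$. By 4.2 c) the differences $\beta_s-\beta_{s'}$ and $\gamma_t-\gamma_{t'}$ lie in $\Phi_0$. So $a=(\chi,\beta_s)$ and $b=(\chi,\gamma_t)$ do not depend on $s$ and $t$.

The non-real roots $\beta_1-\gamma_1$ and $2\gamma_1-\beta_1$ form a base of their plane, and their sum is real. By (F3) they do not both lie in $\Psi$, and neither do their negatives. So $a-b$ and $a-2b$ are nonzero and have the same sign. After changing all signs we may assume

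$$a>b,\qquad a>2b.\tag{6.1}$$

If $i\ge3$ and $j\ge2$, the vector $\beta_1+\beta_2+\beta_3-2\gamma_1-2\gamma_2$ has length zero, so $3a=4b$. If $i\ge2$ and $j\ge3$, the vector $\beta_1+\beta_2-\gamma_1-\gamma_2-\gamma_3$ has length zero, so $2a=3b$. Both contradict (6.1). Hence $j=1$, or $i=1$, or $i=j=2$. Therefore

$$\beta_1-\beta_2,\ \dots,\ \beta_{i-1}-\beta_i,\ \ \beta_i,\ \ -\gamma_1,\ \ \gamma_1-\gamma_2,\ \dots,\ \gamma_{j-1}-\gamma_j$$

is a base of $\Phi_R$, of type $\mathsf B_n$, $\mathsf C_n$ or $\mathsf F_4$. Its double bond joins $\alpha=\beta_i$ and $\alpha'=-\gamma_1$.

The real roots are those involving exactly one of $\alpha,\alpha'$. Those involving neither lie in $\Phi_0$. A positive root involving both has coefficients $x$ at $\alpha$ and $x'$ at $\alpha'$ with $x\le x'\le2x$. Its product with $\chi$ is $xa-x'b$, which is positive by (6.1). So it lies in $\Psi$. This is entry 1. ∎

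**6.3. Lemma.** *If $T\not\subseteq H$, then $H^0$ is induced from one of the entries 3–7.*

*Proof.* By Proposition 5.2, $\chi\ne0$ and $F_1$ is irreducible. Let $\beta,\beta'$ be its simple roots as in 5.2 b). Write $P=P(\chi)=LP_u$ with $T\subseteq L$. By Lemma 5.1, $H\subseteq P$. A multiple of $\chi$ is a cocharacter of $T_H$. Hence $H^0=K\ltimes H_u$, with $K=(H\cap L)^0$ and $H_u=H\cap P_u$ connected.

*Step 1: the unipotent part.* The codimension of $H_u$ in $P_u$ is the sum of $e(F)-1$ over the planes $F\ni\eta$ with $\chi_F\ne0$. By 5.2 and 5.3 this sum is 1. For the same reason, $\beta$ is the only root of $P_u$ which is negative on $\mu(y)$, and $\beta'$ is the only one negative on $\mu(y')$.

Being of codimension 1, $H_u$ is the kernel of a $K$-semiinvariant quotient map $\varphi:P_u\to\mathbf G_a$. It is nontrivial on $U_\beta$, since otherwise $U_\beta$ would fix $To$ pointwise and hence fix $y$. Likewise it is nontrivial on $U_{\beta'}$. It is trivial on $U_\delta$ for $\delta\notin F_1$, by comparison of $T_H$-weights, and for the other $\delta\in F_1$ by (F3). Equivariance under $T_H$ now gives, in root coordinates and up to a scalar,

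$$\varphi=u_\beta^{\,q}+t\,u_{\beta'}^{\,q'},\qquad t\in k^*,\qquad q\beta-q'\beta'\in\mathbb Q\eta.\tag{6.2}$$

Here $q,q'$ are powers of $p$, one of which is 1. A simple factor of $L$ contained in $K$ leaves $\varphi$ invariant, so its roots are orthogonal to $\beta$ and $\beta'$.

*Step 2: the reductive part.* The orbit $Lo=O_{\chi^\perp}$ is affine by Lemma 5.1, so $K$ is reductive. Its boundary contains a complete orbit of codimension 1, so the general $(U\cap L)$-orbits have codimension at most 1. Since $Lo$ has no $T$-fixed point, its rank is positive. Thus $L/K$ is spherical of rank 1.

Divide by the largest connected normal subgroup of $L$ contained in $K$. By [Kn14, 2.2, 2.3], what remains is either $\mathbf G_m$ or an entry $L_1/K_1$ of Knop's table with $K_1$ reductive and of smaller rank than $L_1$.

In the first case $K\supseteq(L,L)$, and $\mu(y),\mu(y')$ are orthogonal to the roots of $L$. Take $B\subseteq P$. Then $\beta$ is the only positive root which is negative on $\mu(y)$, so it is simple. The same holds for $\beta'$. Let $Q$ be generated by $P$, $U_{-\beta}$ and $U_{-\beta'}$. Then $H^0$ contains the radical of $Q$ and all simple factors of its Levi subgroup except $G_{F_1}$. So $H^0$ is induced from $G_{F_1}$. Conjugating by $T$ we achieve $t=1$ in (6.2), and we obtain entry 3.

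In the second case $\eta$ is proportional to a Weyl conjugate of the spherical root of $L_1/K_1$. As in the proof of [Kn14, 4.1], we write it in terms of two orthogonal roots $\gamma_1,\gamma_2$ of $L_1$:

| $L_1\supset K_1$ | $\eta$ is proportional to | lengths |
|---|---|---|
| $\mathsf A_1\times\mathsf A_1\supset\mathsf A_1$ | $\gamma_1+q''\gamma_2$, with $q''$ a power of $p$ | any |
| $\mathsf D_n\supset\mathsf B_{n-1}$, $n\ge3$ | $\gamma_1+\gamma_2$ | equal |
| $\mathsf B_3\supset\mathsf G_2$ | $\gamma_1+\gamma_2$ | $\gamma_1$ long, $\gamma_2$ short |
| $\mathsf C_3\supset\mathsf G_2$, $p=2$ | $\gamma_1+2\gamma_2$ | $\gamma_1$ long, $\gamma_2$ short |

The plane $F_2=\langle\gamma_1,\gamma_2\rangle$ is orthogonal to $\chi$, so it differs from $F_1$. By Corollary 5.3 it is reducible. The roots in $F_1+F_2$ form an irreducible system of rank 3.

In $\mathsf A_3$, a reducible and an irreducible plane always meet in a line spanned by a root. In $\mathsf B_3$ and $\mathsf C_3$ we may take $F_2=\langle\varepsilon_1-\varepsilon_2,\varepsilon_3\rangle$. Up to sign changes, the only intersection not spanned by a root is then the line through $(1,-1,2)$, and $F_1$ is of type $\mathsf A_2$. In terms of $\gamma_1,\gamma_2$ this vector is "long + short" in $\mathsf C_3$ and "long + 2 short" in $\mathsf B_3$. It is proportional to $\beta-\beta'$, so $q=q'=1$.

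Choose $B\subseteq P$ such that $\mu(y)$ is dominant for $L$. As before, $\beta$ is simple. The element $s_{\gamma_1}s_{\gamma_2}$ exchanges $\mu(y)$ and $\mu(y')$, so it maps $\beta$ to $\beta'$. Using the parabolic subgroup generated by $P$ and $U_{-\beta}$, we see that $H^0$ is induced from the simple group whose base consists of $\beta$ and the simple roots of $L_1$. Replace $G$ by this group. Its root system contains the roots of $L_1$ and those in $F_1+F_2$. Comparison with the list above leaves four cases:

- $G=\mathsf C_3$ and $L_1=\mathsf A_1\times\mathsf A_1$, with $q''=1$;
- $G=\mathsf F_4$ and $L_1=\mathsf B_3$;
- $G=\mathsf B_3$ and $L_1=\mathsf A_1\times\mathsf A_1$, with $q''=p=2$;
- $G=\mathsf F_4$ and $L_1=\mathsf C_3$, with $p=2$.

*Step 3: uniqueness.* In each case $K$ is determined up to conjugacy in $L$. Its maximal torus determines $F_1$ and $\{\beta,\beta'\}$. If two values of $t$ in (6.2) gave $K$-semiinvariants, then $u_\beta$ would be one too. As $\beta$ is simple, $u_\beta$ is also semiinvariant under $B\cap L$.

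But $K$ lies in no proper parabolic subgroup of $L$: the group $K_1$ either maps onto both factors of $\mathsf A_1\times\mathsf A_1$ or is of type $\mathsf G_2$ in a group of rank 3. So $u_\beta$ would be $L$-semiinvariant, and $\beta$ would be orthogonal to the roots of $L_1$. This contradicts $(\beta,\eta)\ne0$.

Hence each case contains at most one conjugacy class. The four cases are realized, in this order, by entries 4–7, as constructed in §7. ∎

## 7. Construction of the varieties

We now prove c) ⇒ a) of Theorem 2.2 for the entries of §8.

**7.1. Lemma.** *Let $V$ be a $G$-module, let $o\in\mathbf P(V)$, and let $H$ be the identity component of its stabilizer. Let $P\supseteq H$ be parabolic. Assume that $Po$ is affine of dimension at least 2 and that its boundary lies in a single complete $G$-orbit $Y$. Then $G/H$ is the open orbit of a two-orbit variety.*

*Proof.* The set $G\cdot\overline{Po}=Go\cup Y$ is closed. The orbit $Go$ is not complete, since $P/H$ is affine of positive dimension. Let $\widetilde X$ be the normalization of $Go\cup Y$ in $k(G/H)$. It consists of $G/H$ and finitely many complete orbits. It is swept out by the $G$-translates of the closure of $P/H$. By (F2) the boundary of $P/H$ is connected, so there is only one complete orbit. ∎

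The inclusion $H\subseteq P$ will follow from one of two tests.

- If $o$ is $T$-fixed of weight $\chi$, the proof of Lemma 4.1 a) gives $H\subseteq P(\chi)$. It also shows that for a root $\alpha\perp\chi$, either both or neither of $U_{\pm\alpha}$ fix $o$.
- Suppose $o$ is spanned by a sum of two weight vectors of weights $\chi\pm\eta$, where $0\ne\chi\perp\eta$ and $\eta$ is not proportional to a root. Then the proof of Lemma 5.1 gives $H\subseteq P(\chi)$.

**Entry 1.** Let the multiple bond join $\alpha_i$ and $\alpha_{i+1}$, and let $P\supseteq B$ be the parabolic subgroup omitting these two roots. The Levi subgroup with base $\alpha_1,\dots,\alpha_i$ moves the highest weight line of $V(\omega_1)$ through a projective space $\mathbf P^i$. Likewise the one with base $\alpha_{i+1},\dots,\alpha_n$ yields $\mathbf P^{n-i}\subseteq\mathbf P(V(\omega_n))$. Let $o\in\mathbf P^i\times\mathbf P^{n-i}$ be the pair of lowest weight lines.

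The product is $P$-stable, and $Po=\mathbf A^i\times\mathbf A^{n-i}$. The stabilizer of $o$ in $P$ is the group of entry 1. The boundary divisor $\mathbf P^{i-1}\times\mathbf P^{n-i}$ is the orbit of the $B$-fixed point under the Levi subgroup omitting $\alpha_i$. The other boundary divisor is treated in the same way. So the boundary lies in one complete $G$-orbit.

Embed the product by $\mathcal O(a,b)$. The weight $\chi$ of $o$ takes the values $-a+bc_2$ and $ac_1-b$ on $\alpha_i^\vee$ and $\alpha_{i+1}^\vee$, and $0$ on the other simple coroots. Here $-c_1,-c_2$ are the Cartan numbers of the bond. Since $c_1c_2>1$, both values are positive for suitable $a,b>0$. Then $P=P(\chi)$.

**Entry 2.** Put $\omega=\omega_1=2\alpha_1+\alpha_2$. In the 7-dimensional module $V(\omega)$ let $e_\delta$ be the weight vectors. The subspaces

$$M_2=\langle e_\omega,e_{\alpha_1+\alpha_2}\rangle\subset M_3=\langle e_\omega,e_{\alpha_1+\alpha_2},e_{\alpha_1}\rangle$$

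are $B$-stable. Let $o$ be the flag $\langle e_{\alpha_1+\alpha_2}\rangle\subset\langle e_{\alpha_1},e_{\alpha_1+\alpha_2}\rangle$. Its weight is $\omega_2$, and $U_{\alpha_1}$ moves it. So $H\subseteq B$.

The orbit $Bo$ is the affine plane of flags $\Pi\cap M_2\subset\Pi$, where $\Pi\subset M_3$ is a 2-dimensional subspace not containing $e_\omega$. It follows that $H$ is the group of entry 2. A flag in the boundary has line $\langle e_\omega\rangle$ or plane $M_2$. These flags form the orbits of the $B$-fixed flag under the two minimal parabolic subgroups.

**Entry 3.** Take the tensor product of the Frobenius twists $V(\omega_1)^{(q_1)}\otimes V(\omega_2)^{(q_2)}$, with highest weight $\lambda=q_1\omega_1+q_2\omega_2$. Let $v_0,v_1,v_2$ be the products of extremal vectors having weights $\lambda,s_1\lambda,s_2\lambda$, and let $o=\langle v_1+v_2\rangle$. With suitable normalization, $u\in U$ acts by

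$$u(v_1+v_2)=v_1+v_2+(u_{\alpha_1}^{q_1}+u_{\alpha_2}^{q_2})\,v_0.$$

The midpoint $\chi=\lambda-\frac12(q_1\alpha_1+q_2\alpha_2)$ is regular dominant. So $H\subseteq B$, and $H$ is the group of entry 3. The orbit $Bo$ is the complement of the two lines $\langle v_0,v_i\rangle$ in the projective plane $\mathbf P\langle v_0,v_1,v_2\rangle$. Both lines lie in the highest weight orbit.

**Entries 4 and 5.** Let $\theta$ be the highest short root and $P=P(\theta)=LP_u$. Let $M\subset V(\theta)$ be the sum of the weight spaces on which $\theta^\vee$ has value 1. For $\mathsf C_3$ this is the module $k^2\otimes k^2$ of $\operatorname{SL}(2)\times\operatorname{SL}(2)$. For $\mathsf F_4$ it is the spin module of $\operatorname{Spin}(7)$. In both cases, and for every $p$, the group $L$ has two orbits in $\mathbf P(M)$: a quadric, which is the highest weight orbit, and its complement.

Let $o=\langle e_\beta+e_{\beta'}\rangle$, where $\beta,\beta'$ are weights of $M$ with $\beta+\beta'=\theta$. It lies off the quadric. The second test gives $H\subseteq P$.

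The group $P_u$ adds multiples of $e_\theta$ to the vectors of $M$. It moves every nonzero vector, because $U_{\theta-\delta}$ moves $e_\delta$. Hence $Po$ is the complement in $\mathbf P(ke_\theta\oplus M)$ of the cone over the quadric. This cone consists of $\langle e_\theta\rangle$ and the $P_u$-translates of the quadric, so it lies in the highest weight orbit. The group $H$ has the form described in Lemma 6.3, with $K_1=\mathsf A_1$ and $K_1=\mathsf G_2$ respectively.

**Entry 8.** Let $p=2$, let $\omega=2\alpha_1+\alpha_2$, and let $M$ be the dual of $V(\omega)$. Choose weight vectors $e_\delta$ ($\delta$ short) and $e_0$ defined over $\mathbb F_2$. The module $M$ has no trivial submodule. So $u_\delta(t)e_0=e_0+te_\delta$ for all short roots $\delta$, while the long root subgroups fix $e_0$. In the symmetric square of $M$ consider

$$v=e_{\alpha_1}e_{\alpha_1+\alpha_2}+e_0e_\omega.$$

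We find

$$u_{\alpha_1}(t)v=v+2t\,e_{\alpha_1}e_\omega=v,\qquad u_{\alpha_1+\alpha_2}(t)v=v+2t\,e_{\alpha_1+\alpha_2}e_\omega=v,$$

$$u_{\alpha_2}(t)v=v+t\,e_{\alpha_1+\alpha_2}^2,\qquad u_\omega(t)v=v+t\,e_\omega^2.$$

The two remaining positive root subgroups fix $v$. The line $o=\langle v\rangle$ has weight $\omega_1$ and is moved by $U_{\alpha_2}$. So $H\subseteq B$, and $H$ is the group of entry 8. The orbit $Bo$ is an affine plane. Its line at infinity consists of the squares of the vectors in $\langle e_\omega,e_{\alpha_1+\alpha_2}\rangle$, and it lies in the highest weight orbit.

**Entries 6, 7 and 9.** Let $G$ act on the varieties of entries 4, 5 and 2 through the special isogeny. The hypotheses of Lemma 7.1 are preserved.

In every case a Levi subgroup of $P$ acts on $Po$ with rank 2, and this is the rank of $G/H$. The proof of Theorem 2.2 is complete. ∎

## 8. Table of the two-orbit spaces of rank 2

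In entry 1, $\alpha$ and $\alpha'$ are the two simple roots joined by the multiple bond. In entries 4 and 5, $\theta$ is the highest short root, and $\beta,\beta'$ are short roots with sum $\theta$. Stabilizers, kernels and preimages are to be replaced by their reduced identity components.

| No. | $G$ | $H$ |
|---|---|---|
| 1 | $\mathsf B_n,\mathsf C_n$ ($n\ge2$), $\mathsf F_4$, $\mathsf G_2$ | generated by $T$, the $U_\delta$ with $\delta$ involving neither $\alpha$ nor $\alpha'$, and the $U_\delta$ with $\delta>0$ involving both |
| 2 | $\mathsf G_2$ | $T\,U_{\alpha_2}U_{2\alpha_1+\alpha_2}U_{3\alpha_1+\alpha_2}U_{3\alpha_1+2\alpha_2}$ |
| 3 | $\mathsf A_2,\mathsf B_2,\mathsf G_2$ | $\ker(q_1\alpha_1-q_2\alpha_2)\cdot\{u\in U: u_{\alpha_1}^{q_1}+u_{\alpha_2}^{q_2}=0\}$, with $q_1,q_2$ powers of $p$ and $\min(q_1,q_2)=1$ |
| 4 | $\mathsf C_3$ | stabilizer of $\langle e_\beta+e_{\beta'}\rangle\in\mathbf P(V(\theta))$ |
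| 5 | $\mathsf F_4$ | stabilizer of $\langle e_\beta+e_{\beta'}\rangle\in\mathbf P(V(\theta))$ |
| | *only for $p=2$:* | |
| 6 | $\mathsf B_3$ | preimage of entry 4 under the special isogeny |
| 7 | $\mathsf F_4$ | preimage of entry 5 under the special isogeny |
| 8 | $\mathsf G_2$ | $T\,U_{\alpha_1}U_{\alpha_1+\alpha_2}U_{3\alpha_1+\alpha_2}U_{3\alpha_1+2\alpha_2}$ |
| | *only for $p=3$:* | |
| 9 | $\mathsf G_2$ | $T\,U_{\alpha_1}U_{\alpha_1+\alpha_2}U_{2\alpha_1+\alpha_2}U_{3\alpha_1+2\alpha_2}$ |
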